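# LIMIT MEASURES OF ONE-DIMENSIONAL PREY-PREDATOR CELLULAR AUTOMATA ON ARBITRARY TOURNAMENTS

Claude

*Autonomous unpublished manuscript*

Hellouin de Menibus and Le Borgne proved that, in the one-dimensional rock-paper-scissors automaton started from a Bernoulli measure, each species asymptotically takes the initial frequency of its prey. We solve the same problem for any number of species and any tournament of prey-predator relations. The limit is given by a finite algebraic system, which comes from factorising a covariance matrix along the tournament. We also obtain the exact asymptotic density of borders and, for strongly connected tournaments, the order of the error term.

The formula holds for all reversible Markov measures with positive transitions. The limit exists for all hidden Markov measures, but not for all ergodic measures. Finally, we show that neutral pairs of species change the picture: the four-state cyclic automaton fixates on an open set of Bernoulli measures.

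---

Three species in cyclic dominance form the smallest community in which nobody wins outright. Its mean-field dynamics has been studied since May and Leonard [10]. In a larger community where every encounter has a winner, the prey-predator relation is a *tournament*, that is, an orientation of the complete graph. A basic question is how the long-run abundance of each species depends on the tournament and on the initial abundances.

We study this question on the lattice $\mathbb Z$, where at each time step every site is invaded by a neighbouring predator, if there is one. For three species this is the cyclic cellular automaton of Fisch [5]. Its limit measure, for an arbitrary Bernoulli initial measure, was found by Hellouin de Menibus and Le Borgne [8]. Their proof lifts the configuration to a height function and studies its maximum. They proposed extending this approach to the tournaments they call *max path preserving*, in which the predators of each species are totally ordered. Their simulations with more species did not lead to a conjecture for the limit.

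Our main result (Theorem 6) determines the limit for every tournament. We replace the height function by a rewriting system on words. Its generating functions satisfy a matrix identity from which both the convergence and the limit can be read.

This identity is an analogue of the Wiener–Hopf factorisation for Markov additive processes [1], with the arcs of the tournament in place of the order on heights. We combine monotonicity with a Tauberian theorem, as Lyu and Sivakoff [9] do for three-state automata. The borders between regions form a two-speed system of annihilating and coalescing particles. A related system, in which the outcome of a collision is random, was solved by Blythe, Evans and Kafri [2].

## 1. Definitions.

1.1. *Symbolic space.* Let $\mathcal A$ be a finite alphabet, whose letters we also call states or species. A *configuration* is an element of $\mathcal A^{\mathbb Z}$. For a word $w$ of length $|w|$, the cylinder $[w]$ is the set of configurations in which $w$ is read from position $0$. The shift is $\sigma(x)_i=x_{i-1}$. A *run* of a word is a maximal factor made of a single repeated letter.

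1.2. *Prey-predator cellular automata.* Most of our argument applies to the following captive automata, in the sense of Theyssier [11].

**Definition 1** (One-sided captive automaton). *A* captive rule *is an operation $\vee$ on $\mathcal A$ such that $a\vee b\in\{a,b\}$ for all $a,b$. It defines the automaton*
$$F(x)_i=x_i\vee x_{i+1}.$$
*For $a\ne b$, the factor $ab$ is an* ascent *($a\nearrow b$) if $a\vee b=b$, and a* descent *($a\searrow b$) if $a\vee b=a$.*

A tournament on $\mathcal A$ specifies, for each pair $a\neq b$, exactly one of $a\succ b$ ($a$ is a predator of $b$) and $a\prec b$. Letting $a\vee b$ be the winner gives a commutative captive rule, for which $a\nearrow b$ means $a\prec b$.

**Definition 2** (Automaton of a tournament). *The prey-predator automaton of a tournament is $C=F^2\circ\sigma$, that is,*
$$C(x)_i=(x_{i-1}\vee x_i)\vee(x_i\vee x_{i+1}).$$

Thus a site changes exactly when it has a predator as a neighbour, and it then takes that state. If two different predators surround it, it goes to the winner of the two.

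The *top cycle* of a tournament is the smallest nonempty set that contains all the predators of its members. It exists because any two such sets intersect. It equals $\mathcal A$ exactly when the tournament is strongly connected.

The cyclic automaton $C_n$ acts on $(\mathbb Z/n\mathbb Z)^{\mathbb Z}$ by turning a site from $a$ to $a+1$ when a neighbour is in state $a+1$. The automaton $C_3$ is that of the rock-paper-scissors tournament. For $n\ge4$ some pairs of states are *neutral*, and $C_n$ does not come from a tournament.

1.3. *Probability measures on $\mathcal A^{\mathbb Z}$.* All measures are shift-invariant, and convergence means convergence on every cylinder. We write $F\mu$ for the image measure and $\delta_a$ for the Dirac mass on the constant configuration equal to $a$. For a tournament, $C^t\mu=F^{2t}\mu$.

A *Markov measure* $\mu$ is the law of a stationary Markov chain. Put $p_a=\mu([a])$ and $J_{ab}=\mu([ab])$, and discard the letters with $p_a=0$. The row sums and the column sums of $J$ are both given by $p$. For all words $v,w$ and every letter $c$,
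$$\mu([vcw])=\mu([vc])\,\mu([cw])/p_c. \tag{1}$$

The measure is *reversible* if $J$ is symmetric, and *Bernoulli* if $J_{ab}=p_ap_b$. A *hidden Markov measure* is the image of a finite-state Markov measure under a letter-to-letter map. This class contains the Markov measures of every finite order.

## 2. Known and new results.

The first results concern the uniform Bernoulli measure $\lambda$.

**Theorem 3** (Fisch [5]). *Start $C_n$ from $\lambda$. Almost surely, each site changes infinitely often if $n\in\{3,4\}$, and finitely often if $n\ge5$. Moreover, $C_3^t\lambda(x_0\ne x_1)\sim\sqrt{2/(3\pi t)}$.*

Lyu and Sivakoff [9] extended such border estimates to height functions with Markov increments. Hellouin de Menibus and Sablik [7] showed that, from an ergodic measure, coalescing particles of two different speeds cannot both persist. This applies to one-sided captive automata. For a tournament and a Bernoulli measure it implies, by mirror symmetry, that all borders disappear, but it does not give the convergence of the frequencies. We use the following instance of their result.

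**Proposition 4** ([7]; see also [8, Proposition 5]). *For every $n\ge3$ and every Bernoulli measure $\mu$, $C_n^t\mu(x_1-x_0=\pm1)\to0$.*

The result we improve is the following.

**Theorem 5** (Hellouin de Menibus and Le Borgne [8]). *If $\mu$ is Bernoulli with nonzero parameters $(p_0,p_1,p_2)$, then $C_3^t\mu\to\sum_a p_{a-1}\delta_a$.*

A species without predators takes over exponentially fast, so we leave this case aside.

**Theorem 6** (Main result). *Consider a tournament in which every species has a predator. Let $\mu$ be a Bernoulli measure with nonzero parameters or, more generally, a Markov measure with $J_{ab}=J_{ba}>0$ for all $a,b$.*

(i) *There is a unique family of positive numbers $k_{ab}=k_{ba}$, indexed by $a\ne b$, such that*
$$k_{ab}=J_{ab}+\sum_{c\prec a,\ c\prec b}\frac{k_{ca}k_{cb}}{d_c},\qquad\text{where}\quad d_c=\sum_{b\succ c}k_{cb}. \tag{2}$$
*The Markov chain that jumps from $a$ to each predator $b$ with probability $k_{ab}/d_a$ has a unique stationary law $\nu$. Its support is the top cycle.*

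(ii) *Let $Z=\sum_a\nu_a^2/d_a$. Then*
$$C^t\mu\xrightarrow[t\to\infty]{}\sum_a q_a\delta_a,\qquad q_a=\frac1Z\,\frac{\nu_a^2}{d_a}.$$

(iii) *The density of borders satisfies $C^t\mu(x_0\ne x_1)\sim\sqrt{2/(\pi Zt)}$.*

(iv) *If the tournament is strongly connected, there are constants $\kappa_a$ such that*
$$C^t\mu([a])=q_a+\kappa_a t^{-1/2}+O(t^{-3/2}).$$

In particular, the species that keep a positive frequency are exactly those of the top cycle. In the strongly connected case every cylinder converges at speed $O(t^{-1/2})$, and (iii) shows that this order is optimal. For three species we sharpen Theorem 5.

**Corollary 7.** *For $C_3$ and $\mu$ as in Theorem 6, $q_a$ is proportional to $1/J_{a,a+1}$. If $\mu$ is Bernoulli, then*
$$C_3^t\mu([a])=p_{a-1}\left(1+\frac{p_a-p_{a+1}}{\sqrt{2\pi\,p_0p_1p_2\,t}}\right)+O(t^{-3/2}).$$

The existence of the limit requires neither symmetry nor positivity.

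**Theorem 8.** *For every one-sided captive automaton $F$ and every hidden Markov measure $\mu$, the sequence $(F^n\mu)_n$ converges. In particular, $(C^t\mu)_t$ converges for every tournament.*

The last two results show that the hypotheses on the measure and on the graph cannot simply be dropped.

**Proposition 9.** *There is an ergodic, mirror-invariant measure $\mu$ such that $\limsup_t C_3^t\mu([a])>0.9$ for each of the three states $a$. It is a concatenation of i.i.d. blocks whose lengths have exponential tails.*

**Theorem 10** (Phase transition for four states). *Let $\mu$ be Bernoulli on $(\mathbb Z/4\mathbb Z)^{\mathbb Z}$ with nonzero parameters $p$. There is a continuous function $\Theta(p)$, which changes sign when the parameters are rotated by one step, such that*
$$-(p_0p_1+p_2p_3)\ \le\ \tfrac12\Theta(p)-(p_0p_2-p_1p_3)\ \le\ p_1p_2+p_3p_0,$$
*and the following holds for $C_4$.*

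- *If $\Theta(p)\neq0$, almost surely every site changes finitely often. The final configuration uses only the states $0,2$ if $\Theta(p)>0$, and only $1,3$ if $\Theta(p)<0$. Its borders have density $|\Theta(p)|$.*
- *If $\Theta(p)=0$, then $C_4^t\mu(x_0\ne x_1)\to0$.*

For instance, $\Theta(0.4,0.1,0.4,0.1)\ge0.14$. The fluctuation in Theorem 3 therefore takes place on a set that separates two fixating phases.

## 3. Proof of the main result.

The proof has four steps.

**Section 3.1** computes the state of a site by a rewriting system.

**Section 3.2** turns this system into a matrix factorisation.

**Section 3.3** deduces that the limit exists (Theorem 8).

**Section 3.4** identifies the limit and the speed of convergence.

Until Section 3.4, $\vee$ is an arbitrary captive rule.

3.1. *Reducing a word.* Let $F$ act on words by $F(w_0\cdots w_n)=(w_0\vee w_1)\cdots(w_{n-1}\vee w_n)$. Write $\Phi(w)$ for the letter $F^{|w|-1}(w)$, so that $F^n(x)_0=\Phi(x_0\cdots x_n)$.

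A *valley* is a run $c^\ell$ occurring in a factor $ac^\ell b$ with $a\searrow c\nearrow b$. The positions of $a$ and $b$ are its *banks*. We reduce a word by deleting valleys one at a time, keeping track of the original positions of the remaining letters. The first and last positions are never deleted.

**Lemma 11.** *All maximal sequences of deletions in a word $w$ end with the same set of positions. This remains true if we forbid any deletion whose banks are the first and last positions of $w$.*

*Proof.* Two adjacent runs cannot both be valleys, since the factor between them would be both an ascent and a descent. So deleting one valley leaves any other valley in place, with the same banks, and the two deletions commute. Deletions shorten the word, so uniqueness follows by induction on the length. Whether a deletion is forbidden depends only on its banks, so the same proof gives the second statement. □

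Let $\operatorname{red}(w)$ be the fully reduced word. Having no valley, it has all its ascents before all its descents. Its *summit* is the run lying after all ascents and before all descents.

**Proposition 12.** *$\Phi(w)$ is the letter of the summit of $\operatorname{red}(w)$.*

*Proof.* Call this letter $\operatorname{top}(w)$. It is unchanged by each of the following operations.

1. Deleting a valley, by Lemma 11.
2. Changing the length of a run to another positive value, since the reduction depends only on the sequence of letters of the runs.
3. Deleting the first run if an ascent follows it, or the last run if a descent precedes it.

To check the third point, let $w=c^\ell w'$ with an ascent between $c^\ell$ and $w'$. The first run of $w'$ never becomes a valley, in $w$ or in $w'$. Hence $\operatorname{red}(w)=c^\ell\operatorname{red}(w')$, which has the same summit letter as $\operatorname{red}(w')$. The other case is symmetric.

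Now let $|w|\ge2$. A run $c^\ell$ of $w$ contributes $\ell-1$ letters $c$ to $F(w)$, plus one if an ascent precedes it, plus one if a descent follows it. A run that contributes nothing is therefore a valley or an end run as in operation 3. No two such runs are adjacent. So $F(w)$ is obtained from $w$ by the three operations, and $\operatorname{top}(F(w))=\operatorname{top}(w)$. We conclude by induction on $|w|$. □

**Lemma 13.** *Let $w=w'b$, where $b$ is a letter and $w'$ is nonempty. Then $\Phi(w)\ne\Phi(w')$ if and only if $\operatorname{red}(w)$ ends with an ascent.*

*Proof.* Put $v=\operatorname{red}(w')$, so that $\operatorname{red}(w)=\operatorname{red}(vb)$. Reducing $vb$ deletes runs of $v$ from the right. It never deletes the summit of $v$, which is either the first run or preceded by an ascent. Thus $\operatorname{red}(w)=v'b$, where $v'$ is a prefix of $v$ containing its summit.

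If $v'b$ ends with an ascent, it has no descent. Then $v'$ ends with the summit of $v$, and $\Phi(w)=b\neq\Phi(w')$. Otherwise $v'b$ and $v$ have the same summit letter. □

3.2. *Bridges and the factorisation.* A *bridge from $a$ to $b$* is a word of length at least $2$, beginning with $a$ and ending with $b$, whose reduction keeps only its first and last positions. To *expand* a word $v_0\cdots v_m$ is to replace each factor $v_{j-1}v_j$ by a bridge from $v_{j-1}$ to $v_j$. Consecutive bridges share their common end letter.

**Lemma 14** (Decomposition).

(a) *Every word $w$ is, in a unique way, an expansion of a word without valleys. This word is $\operatorname{red}(w)$.*

(b) *The bridges from $a$ to $b$ of length at least $3$ are exactly the expansions of the words $ac^\ell b$ with $\ell\geq1$ and $a\searrow c\nearrow b$. Each arises in a unique way.*

*Proof.* Let $w=w_0\cdots w_n$ and $I=\{0=i_0<\dots<i_m=n\}$. We claim that $w$ can be reduced to the positions $I$ if and only if every factor $w_{i_{j-1}}\cdots w_{i_j}$ is a bridge. A deletion inside such a factor is valid in $w$. Conversely, a valley that avoids $I$ lies, together with its banks, in a single such factor. This proves the claim, and (a) follows from Lemma 11.

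An expansion of $ac^\ell b$ reduces to $ac^\ell b$ and then to $ab$, so it is a bridge. Conversely, the last deletion in a bridge of length at least $3$ has the form $ac^\ell b\to ab$. The positions of $ac^\ell b$ are the final result of the restricted reduction of Lemma 11, so they are unique. □

Let $\mu$ be a Markov measure. Give a word $w$ the weight $\mu([w])z^{|w|-1}$. Let $K_{ab}(z)$ be the total weight of the bridges from $a$ to $b$, and put
$$d_c(z)=p_c-K_{cc}(z).$$
These are formal power series, and $K_{ab}(0)=0$.

By (1), gluing two words along a letter $c$ multiplies their weights and divides by $p_c$. Gluing through a run $c^\ell$ of arbitrary length, expanded arbitrarily, therefore contributes the factor $\sum_{\ell\ge1}K_{cc}^{\ell-1}/p_c^{\ell}=1/d_c$. Lemma 14(b) gives
$$K_{ab}=zJ_{ab}+\sum_{c:\ a\searrow c\nearrow b}\frac{K_{ac}K_{cb}}{d_c}. \tag{3}$$

Let $D=\operatorname{diag}(d_a)$, and define matrices $G,\hat G$ by
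$$G_{ab}=\frac{K_{ab}}{d_a}\,\mathbb 1_{a\nearrow b},\qquad \hat G_{ab}=\frac{K_{ba}}{d_a}\,\mathbb 1_{b\searrow a}.$$
Their entries are series with nonnegative coefficients and no constant term.

**Proposition 15** (Factorisation).
$$\operatorname{diag}(p)-zJ=(I-\hat G)^{\mathsf T}D\,(I-G). \tag{4}$$

*Proof.* The $(a,b)$ entry of the right-hand side is
$$(p_a-K_{aa})\mathbb 1_{a=b}-K_{ab}\mathbb 1_{a\nearrow b}-K_{ab}\mathbb 1_{a\searrow b}+\sum_{c:\ a\searrow c\nearrow b}\frac{K_{ac}K_{cb}}{d_c}.$$
Exactly one of the three indicators equals $1$. By (3), the entry equals $p_a\mathbb 1_{a=b}-zJ_{ab}$. □

For a Bernoulli measure and $z=1$, the left-hand side of (4) is the covariance matrix of the indicators $\mathbb 1_{x_0=a}$.

Let $A_a(z)=\sum_n\alpha_a(n)z^n$ be the total weight of the words $w$ such that $\operatorname{red}(w)$ is the single letter $a$ or ends with an ascent to $a$. Define $\hat A_a$ in the same way, with $\operatorname{red}(w)$ equal to $a$ or beginning with a descent from $a$. Write $\mathbf 1$ for the all-ones column vector, and put
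$$u=(I-G)\mathbf 1,\qquad \hat u=(I-\hat G)\mathbf 1,\qquad M_a(z)=\sum_{n\ge0}F^n\mu([a])\,z^n.$$

**Proposition 16.** *Regarding $A$ and $p$ as row vectors, we have $A(I-G)=p$ and*
$$A_a=\frac{d_a\hat u_a}{1-z},\qquad \hat A_a=\frac{d_au_a}{1-z},\qquad M_a=\frac{A_a\hat A_a}{d_a}. \tag{5}$$
*Moreover,*
$$F^n\mu(x_0\nearrow x_1)=\sum_a\alpha_a(n+1). \tag{6}$$

*Proof.* We use Lemma 14(a). Removing the last ascent of a reduced word gives $A_a=p_a+\sum_{c\nearrow a}A_cK_{ca}/d_c$, that is, $A(I-G)=p$. Symmetrically, $\hat A(I-\hat G)=p$.

Multiplying (4) on the left by $\mathbf 1^{\mathsf T}$ gives $(1-z)p=(D\hat u)^{\mathsf T}(I-G)$. Since $I-G$ is invertible, this is the formula for $A_a$. Multiplying on the right by $\mathbf 1$ gives the formula for $\hat A_a$. The formula for $M_a$ follows from Proposition 12, by cutting a reduced word at both ends of its summit.

Finally, $F^n(x)_0\nearrow F^n(x)_1$ holds exactly when $F^{n+1}(x)_0\ne F^n(x)_0$. So (6) follows from Lemma 13. □

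All these series are algebraic. Indeed, put $L_{ab}=K_{ab}/z$ and $E_c=1/d_c$. Then
$$L_{ab}=J_{ab}+z\sum_{c:\ a\searrow c\nearrow b}L_{ac}E_cL_{cb},\qquad E_c=\frac{1+zL_{cc}E_c}{p_c}. \tag{7}$$
This is a polynomial system whose Jacobian at $z=0$ is invertible, so its solution is algebraic over $\mathbb R(z)$.

3.3. *Existence of the limit.* We use the Tauberian theorem for monotone sequences [3, XIII.5, Theorem 5]. It says that if $\alpha(n)\ge0$ is monotone and $\sum\alpha(n)z^n\sim\eta(1-z)^{-r}$ as $z\uparrow1$, with $\eta,r>0$, then $\alpha(n)\sim\eta\, n^{r-1}/\Gamma(r)$.

**Lemma 17.** *For every Markov measure $\mu$ and every letter $a$, the sequence $F^n\mu([a])$ converges.*

*Proof.* Write $M_a=A_aB_a$, where $B_a=\hat A_a/d_a=\sum_n\beta_a(n)z^n$. Both $A_a$ and $B_a$ have nonnegative coefficients and a positive constant term. By (5),
$$A_a=\frac{p_a-K_{aa}-\sum_{b\searrow a}K_{ba}}{1-z},\qquad B_a=\frac{1-\sum_bG_{ab}}{1-z}. \tag{8}$$
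Hence $\alpha_a$ and $\beta_a$ are nonincreasing. Their convolution is $F^n\mu([a])$.

If $\alpha_a$ is summable, the convolution tends to $A_a(1)\lim_n\beta_a(n)$ by dominated convergence. The case where $\beta_a$ is summable is the same.

Otherwise, since the series are algebraic, their Puiseux expansions give $A_a\sim\eta(1-z)^{-r}$ and $B_a\sim\eta'(1-z)^{-r'}$ with $r,r'>0$. Apply the Tauberian theorem to each factor. By the Beta integral, the convolution is equivalent to $\eta\eta' n^{r+r'-1}/\Gamma(r+r')$. It is bounded by $1$, so $r+r'\le1$, and it converges. □

*Proof of Theorem 8.* Suppose first that $\mu$ is an irreducible Markov measure, hence ergodic.

Let $\mathcal D_n$ be the event $F^n(x)_0\searrow F^n(x)_1$. If $y_0y_1$ is not a descent, then $F(y)_0=y_1$, and $F(y)_0F(y)_1$ is either $y_1y_1$ or the ascent $y_1y_2$. Hence $\mathcal D_{n+1}\subset\mathcal D_n$. On $\bigcap_n\mathcal D_n$, site $0$ never changes.

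Suppose that $\mu(\mathcal D_n)\not\to0$. By ergodicity, there are almost surely sites arbitrarily far to the right that never change. Once site $i+1$ is constant, site $i$ changes at most once more. So $F^n(x)$ converges almost surely, and $F^n\mu$ converges.

If the density of ascents does not tend to $0$, apply this argument to the mirror image of $\mu$ and to the rule $(a,b)\mapsto b\vee a$. The resulting measures are the mirror images of the $F^n\mu$, with ascents and descents exchanged.

If both densities tend to $0$, then $F^n\mu([w])\to0$ for every nonconstant word $w$, and $F^n\mu([a^\ell])-F^n\mu([a])\to0$. Lemma 17 gives the convergence.

A general Markov measure is a finite mixture of irreducible ones, so the theorem holds for it too.

Finally, let $\mu$ be the image of a Markov measure under a letter-to-letter map $\phi:\mathcal B\to\mathcal A$. Define a captive rule on $\mathcal B$ by $i\vee j=i$ if $\phi(i)\vee\phi(j)=\phi(i)$, and $i\vee j=j$ otherwise. Then $\phi(i\vee j)=\phi(i)\vee\phi(j)$. So $\phi$ intertwines the two automata, and convergence passes to the image. □

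3.4. *The value of the limit, and end of the proof.* We now assume the hypotheses of Theorem 6. The mirror image of a bridge is a bridge of the same weight. Therefore $K$ is symmetric, $\hat G=G$ and $\hat u=u$.

Since $\alpha_a(n)\ge0$ for all $n$, equation (8) gives
$$K_{aa}(1)+\sum_{b\succ a}K_{ab}(1)\le p_a.$$
So all the $K_{ab}(1)$ are finite. As $a$ has a predator $b$ and $K_{ab}(1)\geq J_{ab}>0$, we also have $d_a(1)>0$. Hence $K$, $D$ and $G$ are continuous on $[0,1]$, where (3) and (4) hold numerically. Multiplying (4) by $\mathbf 1$ on both sides gives
$$\sum_a d_a(z)\,u_a(z)^2=1-z. \tag{9}$$

*Proof of Theorem 6(i).* By (9), $u(1)=0$. This says that $d_a(1)=\sum_{b\succ a}K_{ab}(1)$. So by (3), the numbers $k_{ab}=K_{ab}(1)$ solve (2), with $d_a=d_a(1)$.

The chain in the statement has transition matrix $G(1)$. Its only closed communicating class is the top cycle, which gives the assertions on $\nu$.

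Let $k'$ be any positive symmetric solution of (2), with associated $d'$, $D'$ and stochastic matrix $G'$. By (2), the matrices $\operatorname{diag}(p)-J$ and $(I-G')^{\mathsf T}D'(I-G')$ agree off the diagonal. Both have zero row sums, so they are equal. Put $K'_{ab}=k'_{ab}$ for $a\ne b$, and $K'_{aa}=p_a-d'_a$. The computation in Proposition 15 shows that $K'$ is a fixed point of
$$\mathcal T(X)_{ab}=J_{ab}+\sum_{c\prec a,\ c\prec b}\frac{X_{ac}X_{cb}}{p_c-X_{cc}}.$$
In particular its diagonal entries are positive.

The map $\mathcal T$ is monotone on nonnegative matrices with $X_{cc}<p_c$. So $\mathcal T^m(0)\le K'$ for all $m$. On the other hand, $\mathcal T^m(0)$ is the weight at $z=1$ of the bridges whose recursive decomposition by Lemma 14(b) has depth at most $m$. It thus increases to $K(1)$, and $K(1)\le K'$.

The diagonal entries of this inequality give $d'_a\le d_a$. The other entries give $k'_{ab}\ge k_{ab}$. Since $d'_a=\sum_{b\succ a}k'_{ab}$ and $d_a=\sum_{b\succ a}k_{ab}$, we conclude that $k'=k$. □

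*Proof of Theorem 6(ii) and (iii).* For $0\le z<1$, put $s=\sqrt{1-z}$ and $y=sA$. By (5), $y_a=d_au_a/s$. Proposition 16 and (9) become
$$y\ge0,\qquad y(I-G)=sp,\qquad s^2M_a=\frac{y_a^2}{d_a},\qquad \sum_a\frac{y_a^2}{d_a}=1. \tag{10}$$

The last equation shows that $y$ stays bounded as $z\uparrow1$. By the first two, every limit point of $y$ is a nonnegative multiple of $\nu$. The last equation fixes the multiple, so
$$y\longrightarrow\nu/\sqrt Z.$$
Hence $(1-z)M_a(z)\to q_a$. The sequence $F^n\mu([a])$ converges by Lemma 17, so its limit is $q_a$ by Abel's theorem.

We also obtain $\sum_aA_a(z)\sim Z^{-1/2}(1-z)^{-1/2}$. The Tauberian theorem and (6) show that the density of ascents under $F^n\mu$ is equivalent to $(\pi Zn)^{-1/2}$. By mirror symmetry, descents have the same density. Taking $n=2t$ proves (iii). As the density of borders tends to $0$, the convergence of the one-letter frequencies proves (ii). □

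For (iv) we use the Drmota–Lalley–Woods theorem [4, Theorem VII.6] in the following form. Consider a nonlinear system $Y=Y_0+zP(Y)$, where $Y_0$ and the polynomial map $P$ have nonnegative coefficients. Assume that its dependency graph is strongly connected and that all Taylor coefficients of its solution are positive. Then all components have the same radius of convergence $\rho<\infty$, which is their only singularity of modulus $\rho$. Near $\rho$, they are analytic functions of $\sqrt{1-z/\rho}$.

*Proof of Theorem 6(iv).* Consider (7), and remove the unknowns $L_{ab}$ for which $a$ and $b$ have no common prey, since these are the positive constants $J_{ab}$. Every species has a prey, so all the $L_{aa}$ remain.

The unknown $E_a$ depends on $L_{aa}$, which depends on $E_c$ for every $c\prec a$. By strong connectivity of the tournament, all the $E_a$ and $L_{aa}$ lie in one class of the dependency graph. Each remaining $L_{ab}$ with $a\neq b$ depends on some $E_c$, and it appears in the equation of $L_{aa}$ or of $L_{bb}$. So the dependency graph is strongly connected.

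The bridges $ac^\ell b$ and $cc$ show that all Taylor coefficients are positive, so the theorem applies. We have $\rho\ge1$ because $K(1)$ is finite. If $\rho>1$, then $A_a$ would be meromorphic at $1$ by (8). This contradicts $A_a\sim\nu_aZ^{-1/2}(1-z)^{-1/2}$, so $\rho=1$.

The numerator of $A_a$ in (8) is thus analytic in $s$ near $s=0$, and it vanishes there. Hence $y_a$ and $s^2M_a=y_a^2E_a$ are analytic in $s$, and we may write
$$M_a=q_as^{-2}+\kappa'_as^{-1}+\kappa''_a+O(s).$$
The algebraic function $M_a$ has no other singularity in the closed unit disc. Singularity analysis [4, Chapter VI] gives
$$F^n\mu([a])=q_a+\frac{\kappa'_a}{\sqrt{\pi n}}+O(n^{-3/2}). \tag{11}$$
It remains to take $n=2t$. □

*Proof of Corollary 7.* Two distinct states of $C_3$ have no common prey, so $K_{a,a+1}=zJ_{a,a+1}$. Thus $d_a(1)=J_{a,a+1}$ and $\nu$ is uniform, which gives the first claim.

Let $\mu$ be Bernoulli and put $\omega=\sqrt{p_0p_1p_2}$. Then $q_a=p_{a-1}$, $y_a=\omega+O(s)$, and $u_a=sy_a/d_a=sp_{a-1}/\omega+O(s^2)$. Since $G_{a,a+1}=1-u_a$, the relation $y(I-G)=sp$ reads
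$$y_a-y_{a-1}=sp_a-y_{a-1}u_{a-1}=s(p_a-p_{a+1})+O(s^2).$$
So $y_a=\omega+s(\xi-p_{a+1})+O(s^2)$ for some constant $\xi$. Using $1/d_a=(1-u_a)/(zp_ap_{a+1})$, we get
$$s^2M_a=p_{a-1}\left(1+\frac s\omega\,(2\xi-2p_{a+1}-p_{a-1})\right)+O(s^2).$$
These three expressions sum to $1$ by (10). This forces $2\xi=\sum_ap_{a-1}(2p_{a+1}+p_{a-1})=1$. Hence $\kappa'_a=p_{a-1}(p_a-p_{a+1})/\omega$, and (11) concludes the proof. □

## 4. Beyond Markov measures and tournaments.

4.1. *A measure without a limit.*

*Proof of Proposition 9.* Let $(H_j)$ be i.i.d. with $\mathbb P(H_j\ge k)=100^{-k}$ for $k\geq0$. Concatenate the blocks $0,1,\dots,H_j,\dots,1,0$, whose mean length is $m=\mathbb E(2H_j+1)$. Let $h$ be the stationary version of this sequence, and let $\mu$ be the law of $x=h\bmod3$. This measure is ergodic and mirror-invariant.

The steps of $h$ lie in $\{-1,0,1\}$. So do those of $(\max(h_i,h_{i+1}))_i$, which is equal to $F(x)$ modulo $3$. Hence, as in [8, Proposition 9], $F^n(x)_0=\max_{[0,n]}h\bmod3$.

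Choose even integers $n_k\sim10m\cdot100^k$. Fix $\varepsilon>0$, and count blocks starting after the one that contains the origin. By the law of large numbers, with probability tending to $1$, the window $[0,n_k]$ contains the first $(10-\varepsilon)100^k$ blocks and meets none beyond the first $(10+\varepsilon)100^k$. The block containing the origin has height less than $k$ with probability tending to $1$. Letting $\varepsilon\to0$, we find
$$\mathbb P\big(\max\nolimits_{[0,n_k]}h=k\big)\longrightarrow e^{-1/10}-e^{-10}>0.9.$$
Now let $k$ tend to infinity in each residue class modulo $3$. □

4.2. *The four-state cyclic automaton.* We use the standard particle description of $C_4$; see [6]. The edge $(i,i+1)$ carries a *wall* if $x_{i+1}-x_i=2$. It carries a *mover* if $x_{i+1}-x_i=\pm1$, and the mover heads towards the prey.

At each step, walls stay in place and movers advance by one edge. Two movers that cross, or land on the same edge, annihilate. A mover that lands alone on a wall destroys it and *bounces* back.

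Call a wall even if its two states are even, and a mover even if its prey is even. The local rule gives the following facts.

- A particle keeps its parity between collisions, and colliding particles have the same parity.
- A bounce changes the parity of the mover.
- If two movers annihilate on a wall, the wall survives and changes parity. For example, $1\,0\,2\,3$ becomes $1\,1\,3\,3$.

*Proof of Theorem 10.* Let $e_t,o_t$ be the densities of even and odd walls at time $t$, and let $e'_t,o'_t$ be those of even and odd movers. Put
$$\Psi_t^-=e_t-o_t-e'_t,\qquad \Psi_t^+=e_t-o_t+o'_t.$$
Each collision changes the corresponding particle counts as follows.

| Collision | Change in $\Psi^-$ | Change in $\Psi^+$ |
|---|---|---|
| bounce, of either parity | $0$ | $0$ |
| even annihilation, not on a wall | $+2$ | $0$ |
| even annihilation on a wall | $0$ | $-2$ |
| odd annihilation, not on a wall | $0$ | $-2$ |
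| odd annihilation on a wall | $+2$ | $0$ |

By shift invariance, $\Psi^-_t$ is nondecreasing and $\Psi^+_t$ is nonincreasing. Their difference is the density of movers, which tends to $0$ by Proposition 4. They therefore have a common limit
$$\Theta(p)=\lim_t\,(e_t-o_t).$$

This function is both a supremum and an infimum of polynomials in $p$, so it is continuous. Rotating the parameters exchanges the parities, and so changes its sign. The stated bounds are $\Psi_0^-\le\Theta\le\Psi_0^+$.

Walls neither move nor appear. So $e_t+o_t$ decreases to the probability $b$ that a given edge carries a wall forever. If $b=0$, then $\Theta=0$ and the density of borders tends to $0$.

Suppose that $b>0$. By ergodicity, almost every site lies between two permanent walls. No mover crosses them. Only finitely many bounces occur between them, since each bounce destroys a wall. After the last bounce, each remaining mover is annihilated, at the latest when it reaches a permanent wall. So every site is eventually constant.

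The final configuration has no movers, so all its states have the same parity. This parity is a shift-invariant function of the initial configuration, hence almost surely constant. Thus $\Theta=b$ if it is even, and $\Theta=-b$ if it is odd. □

## 5. Conclusion.

*Examples.* The system (2) is easily solved for small tournaments.

Up to relabelling, the only strongly connected tournament on four species has $a+1\succ a$ modulo $4$, together with $2\succ0$ and $3\succ1$. For a Bernoulli measure, Theorem 6 gives
$$q=\left(p_3,\ \frac{p_0p_1p_3}{p_2+p_1p_3},\ \frac{p_0p_2}{p_2+p_1p_3},\ p_1+p_2\right).$$

Next take five species, where the predators of $a$ are $a+1$ and $a+2$. For a Bernoulli measure, $k_{a,a+2}=p_ap_{a+2}$, and the numbers $k_a=k_{a,a+1}$ satisfy
$$k_a=p_ap_{a+1}+\frac{k_{a-1}\,p_{a-1}p_{a+1}}{k_{a-1}+p_{a-1}p_{a+1}}.$$
Composing these five Möbius maps yields a quadratic equation. For $p=(0.025,0.075,0.15,0.3,0.45)$ we find $q\approx(0.148,0.428,0.029,0.062,0.333)$. So the limit is in general not a permutation of the initial frequencies.

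In the Paley tournament on seven species, the predators of each species form a cycle, so this tournament is not max path preserving. From the uniform measure, $k_{ab}=3/98$ and $Z=14/9$. The density of borders is equivalent to $3/\sqrt{7\pi t}$.

*Numerical results.* We compare the expansion of Corollary 7 with the simulations reported in [8] for $p=(0.1,0.3,0.6)$. Their stated error margin is $\pm0.002$.

| $t$ | Corollary 7 | Simulation [8] |
|---|---|---|
| 50 | 0.550, 0.087, 0.363 | 0.550, 0.087, 0.362 |
| 100 | 0.564, 0.091, 0.345 | 0.565, 0.090, 0.345 |
| 150 | 0.571, 0.093, 0.336 | 0.572, 0.091, 0.336 |

The same paper simulates $C_4$ with $p=(0.05,0.15,0.3,0.5)$. Each factor $212$ or $030$ produces an odd annihilation at the first step, so
$$\Theta\le\Psi_1^+\le\Psi_0^+-2(p_1p_2^2+p_3p_0^2)=-0.0095.$$
By Theorem 10, this system fixates and both even states die out.

*Other models.* Prey-predator graphs with neutral pairs remain open in general. Their borders have three speeds, so the outcome depends on the order of collisions and the reduction of Section 3.1 no longer applies. For $C_4$, Theorem 10 proves convergence whenever $\Theta\neq0$. We do not have a closed form for $\Theta$, and we do not determine the limit measure for general parameters with $\Theta=0$. Our method also does not cover random invasions.

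## References

[1] E. Arjas and T. P. Speed. Symmetric Wiener–Hopf factorisations in Markov additive processes. *Z. Wahrscheinlichkeitstheorie verw. Geb.* 26 (1973).

[2] R. A. Blythe, M. R. Evans and Y. Kafri. Stochastic ballistic annihilation and coalescence. *Phys. Rev. Lett.* 85 (2000), 3750.

[3] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[4] P. Flajolet and R. Sedgewick. *Analytic Combinatorics.* Cambridge University Press, 2009.

[5] R. Fisch. The one-dimensional cyclic cellular automaton: a system with deterministic dynamics that emulates an interacting particle system with stochastic dynamics. *J. Theoret. Probab.* 3 (1990). Clustering in the one-dimensional three-color cyclic cellular automaton. *Ann. Probab.* 20 (1992).

[6] E. Foxall and H. Lyu. Clustering in the three and four color cyclic particle systems in one dimension. arXiv:1711.04741.

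[7] B. Hellouin de Menibus and M. Sablik. Self-organisation in cellular automata with coalescent particles: qualitative and quantitative approaches. arXiv:1602.06093.

[8] B. Hellouin de Menibus and Y. Le Borgne. Asymptotic behaviour of the one-dimensional "rock-paper-scissors" cyclic cellular automaton. *Ann. Appl. Probab.* 31 (2021), 2420–2440. Numbering follows arXiv:1903.12622.

[9] H. Lyu and D. Sivakoff. Persistence of sums of correlated increments and clustering in cellular automata. arXiv:1706.08117.

[10] R. M. May and W. J. Leonard. Nonlinear aspects of competition between three species. *SIAM J. Appl. Math.* 29 (1975).

[11] G. Theyssier. Captive cellular automata. In *Mathematical Foundations of Computer Science*, 2004.
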